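\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\def\R{\mathbb{R}}
\def\Sn{\mathbb{S}_n}
\def\F{\mathcal{F}}
\def\calO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\FM{\mathit{FM}}

\begin{document}

\title[The least genus for the little $k$--cubes]
{Dimension vs.\ genus in every arity: The least genus of a surface realization of the little $k$--cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaufmann realized the little $k$--cubes as the $k$--th filtration stage of an operad of surfaces with foliations. For every $k\geq 3$ we determine the least genus with which an $E_k$ operad can be realized in this stage. In arity $n$ it is $\lfloor (k(n-1)-1)/2\rfloor$, and one realization attains this value in all arities, whereas the genus of the whole stage grows faster than linearly. For even $k$ the rate $k/2$ remains optimal when the filtration is disregarded.
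\end{abstract}

\maketitle

\section*{Introduction}

Spineless cacti put an $E_2$ operad on surfaces of genus zero. Kaufmann \cite{K} showed that higher genus accommodates all the $E_k$ operads. His main theorem says that a stabilized and thickened operad of foliated surfaces, $\F={}^{\rm Fat}\mathcal{S}t\mathcal{LGT}ree$, is an $E_\infty$ operad filtered by $E_k$ operads $\F^{(k)}$. Medina-Mardones \cite{MM} later proved Kaufmann's conjecture that the associated cellular chains form the surjection operad of \cite{MS,BF}.

The exchange of dimension for genus is made quantitative in \cite{K} for binary operations, where $\F^{(k)}$ has genus $\lfloor (k-1)/2\rfloor$. Since genus adds when surfaces are glued, one would hope for a genus linear in the arity. This fails for $\F^{(k)}$ as soon as $k\geq3$, because its cells are Davenport--Schinzel sequences. We are not aware of earlier work on how much of this genus is needed.

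We show that for $k\geq 3$ and $n\geq 2$ the answer is exactly
\[
G_n=\left\lfloor \frac{k(n-1)-1}{2}\right\rfloor .
\]
There is a weak equivalence of operads with $0$--term $\E\to\F^{(k)}$ whose image has genus at most $G_n$ in every arity $n$ (Theorem \ref{upper}). Without the $0$--term it can be replaced by the inclusion of a suboperad (Theorem \ref{sub}). Conversely, every map from an $E_k$ operad to $\F^{(k)}$ covers, in every arity $n$, an explicit cell of genus $G_n$ (Theorem \ref{main}).

One may try to save genus by using all of $\F$. For even $k\geq4$ we prove that this cannot lower the rate $k/2$, and that a realization with $0$--term which is optimal in arity two saves nothing in any arity (Theorem \ref{even}). For odd $k$ we do not settle this unfiltered question.

The number $k(n-1)-1$ is the dimension of the Fulton--MacPherson space. It is well known to bound the dimension of the generating cells of $E_k$, see \cite[Lemma 4.1.2]{Go}, and this gives a map of small genus by cellular approximation. To keep the $0$--term we refine Berger's complete graph operad \cite{B} and use a semi-algebraic version of the exit path simplices of \cite[A.6]{L}. Comparing operads through homotopy colimits of contractible cells is a known technique, see \cite{B,BM}. The lower bounds use the $L_\infty$ relations among the fundamental classes of the Fulton--MacPherson spaces \cite{GJ}. Inside $\F^{(k)}$ we evaluate them on rigid words. Outside we integrate a variant of Kontsevich's $2$--form \cite{Ko}.

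The first section fixes a combinatorial description of $\F$ and of the genus. In the second we construct the realizations of genus $G_n$, and in the third we prove that they are optimal. The fourth section removes the filtration for even $k$, and the last one lists what remains open.

\section{Reviewing the stabilized operad}

We work with compactly generated spaces and index operads by finite sets, writing $n$ for $\{1,\dots,n\}$. Throughout, $k\geq3$ is fixed and
\[
D_0=D_1=0,\qquad D_n=k(n-1)-1,\qquad G_n=\lfloor D_n/2\rfloor\qquad(n\geq2).
\]
Note that $D_a+D_b=D_{a+b-1}-1$ for $a,b\geq 2$.

\subsection{Words}
A \emph{word} on a finite set $I$ is a sequence $u=u_1\cdots u_m$ of elements of $I$ in which all elements occur and neighbors are distinct. Whenever an operation creates equal neighbors, we merge them. A \emph{subword} is obtained by erasing entries. A \emph{switch} is a pair of neighboring positions, and $\dim u=m-|I|$.

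For $S\subset I$, the word $u|_S$ is obtained by erasing the letters outside $S$, and $u/S$ by identifying the letters of $S$. For $S\neq\emptyset$ every switch of $u$ survives in one of these two words, so
\begin{equation}\label{dimineq}
\dim u\leq \dim (u/S)+\dim (u|_S).
\end{equation}
The \emph{complexity} of a pair of letters $\{a,b\}$ is the number of switches of $u|_{\{a,b\}}$. The complexity of $u$ is the maximum over all pairs.

\subsection{The operad $\F$ and its cells}
An element of $\F(n)$ is represented by a surface with boundaries $0,\dots,n$ and weighted arcs from $0$ to the other boundaries. The arcs arrive at each of these in the order opposite to their order at $0$, and they may be separated by gaps at $0$. Stabilization removes the topology of the complementary regions \cite[\S2]{K}. What is left is determined by the data on the boundary $0$, and we use this description.

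Thus an element of $\F(I)$ is a partial coloring of $[0,1]$, up to finite sets, in which each color $a\in I$ occupies a finite union of intervals of positive length. The uncolored intervals are the gaps. The composite $x\circ_i y$ is obtained by transporting $y$ onto the set of color $i$ by the increasing map of constant slope. The space $\F(0)$ is a point, and composing with it erases a color. Reading the colors from left to right gives the word of an element. The stage $\F^{(k)}$ consists of the elements of complexity at most $k$ \cite[\S4.4]{K}. We use Kaufmann's theorem \cite[\S3]{K} that $\F^{(k)}$ is an $E_k$ operad, that is, weakly equivalent to the little $k$--cubes.

If $y\in\F(S)$ with $S\neq\emptyset$, and $u$ is the word of $x\circ_iy$, then
\begin{equation}\label{compword}
u|_S\text{ is the word of }y,\qquad u/S\text{ is a subword of the word of }x.
\end{equation}

Let $X(I)\subset\F(I)$ consist of the gapless elements whose colors have equal lengths. It is a CW complex with one cell of dimension $\dim u$ for each word $u$. The closed cell is parametrized by a product of simplices, one for each letter, and its faces are the subwords on $I$. In particular $X(2)$ is $S^\infty$ with its hemispherical decomposition. Shrinking the gaps and rescaling the colors linearly gives a deformation retraction $\rho\colon\F(I)\to X(I)$ during which words do not change. We write $X^{(k)}=X\cap\F^{(k)}$.

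Given $w\in\R_{>0}^I$, we may regard $X(I)$ as the space of gapless colorings of an interval in which the color $a$ has length $w_a$. Let $w/S$ be obtained by adding up the entries indexed by $S$. Gluing is then a homeomorphism
\begin{equation}\label{mu}
\mu_{S,w}\colon X(I/S)\times X(S)\longrightarrow X(I).
\end{equation}
Its inverse maps the open cell $u$ affinely into the product of the open cells $u/S$ and $u|_S$. So $X(I)$ is a subdivision of the product.

\subsection{The genus}
The \emph{genus} $g(u)$ of a word, or of an element with that word, is the genus of the representative whose complementary regions are polygons. It is the least genus of a surface carrying the arc graph. Hence it does not increase on passing to subwords, and $g(x\circ_iy)\leq g(x)+g(y)$.

For a position $p\in\mathbb{Z}/m$, let $\nu(p)$ be the cyclically next position with the same letter. Label the corners at the boundary $0$ so that the corner $p$ follows the arc $p$. The complementary regions then correspond to the cycles of $p\mapsto\nu(p)-1$. Let $r(u)$ be their number.

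\begin{lem}\label{genus}
We have $2g(u)=\dim u+1-r(u)$. Moreover, $r(u)$ is the number of cycles of the permutation $\pi(u)$ of the letters obtained by applying the transpositions $(u_1u_2),\dots,(u_{m-1}u_m)$ in this order.
\end{lem}

\begin{proof}
The first claim is Euler's formula $2-2g=(n+1)-m+r$.

Call the step $p\mapsto\nu(p)-1$ the \emph{return} of $a$ if $p$ is the last position of $a$. All other steps increase $p\in\{1,\dots,m\}$, so every cycle contains a return. The return of $u_1$ is followed at once by that of $u_m=\pi(u_1)$. For $a\neq u_1$, the return of $a$ leads to the first switch $(u_p,a)$, which is the first transposition moving $a$. The next step leads to the next transposition moving $u_p$, and so on. Thus the next return is that of $\pi(a)$.
\end{proof}

\begin{rmk}
It follows that $\dim u-n+1\leq 2g(u)\leq\dim u$. The words of complexity at most $k$ are the Davenport--Schinzel sequences of order $k$. For $k=3$ their maximal length is of order $n\alpha(n)$, where $\alpha$ is the inverse Ackermann function \cite{HS}. So the maximal genus in $\F^{(k)}(n)$ is superlinear in $n$ for all $k\geq3$.
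\end{rmk}

\begin{df}
A \emph{realization} is a map of operads $\phi\colon\calO\to\F$, where $\calO$ is an $E_k$ operad with or without $0$--term. It is \emph{filtered} if its image lies in $\F^{(k)}$. Its genus $g_\phi(n)$ is the supremum of the genus on $\phi(\calO(n))$.
\end{df}

\subsection{The Fulton--MacPherson operad}
We use the following facts about the $E_k$ operad $\FM$, see \cite{GJ}, \cite[Ch.~5]{LV} and \cite{S}. The spaces $\FM(0)$ and $\FM(1)$ are points. For $n\geq2$, the space $\FM(n)$ compactifies the configurations of $n$ points in $\R^k$ modulo translations and dilations. It is a compact semi-algebraic manifold with corners of dimension $D_n$, with a free $\Sn$ action. The compositions are semi-algebraic. They identify the closed boundary faces with the products $\FM(n/S)\times\FM(S)$ for $2\leq|S|<n$, and the deeper strata with the products indexed by trees.

\begin{lem}\label{lift}
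Disregard $0$--terms. Let $\mathcal{A}\to\mathcal{B}$ be a map of operads which is $D_n$--connected in each arity $n\geq2$. If there is an operad map $\FM\to\mathcal{B}$, then there is one $\FM\to\mathcal{A}$. In particular $\FM$ maps to every $E_k$ operad.
\end{lem}

\begin{proof}
Lift the given map through the fibration $\mathcal{A}\times_{\mathcal{B}}\mathcal{B}^{[0,1]}\to\mathcal{B}$ by induction on the arity. The lower arities prescribe the lift on $\partial\FM(n)$. It extends because $\FM(n)$ is obtained from its boundary by attaching free $\Sn$--cells of dimension at most $D_n$. Now project to $\mathcal{A}$.
\end{proof}

\section{Realizations of small genus}

In the presence of a $0$--term, we have to bound the dimensions of all the restrictions $u|_S$ at once. We record them in a poset.

\subsection{A refinement of the complete graph operad}
Let $P(I)$ be the set of pairs $\alpha=(\delta,\sigma)$, where $\sigma$ is a linear order on $I$ and $\delta$ assigns to each $S\subset I$ an integer $0\leq\delta(S)\leq D_{|S|}$. We set $(\delta,\sigma)\leq(\delta',\sigma')$ if $\delta(S)\leq\delta'(S)$ for all $S$, with strict inequality whenever $\sigma|_S\neq\sigma'|_S$.

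For $(\delta,\sigma)\in P(I)$, $i\in I$ and $(\delta',\sigma')\in P(A)$, the composite consists of the block order $\sigma\circ_i\sigma'$ and the function
\[
S\longmapsto\delta(\bar S)+\delta'(S\cap A).
\]
Here $\bar S\subset I$ is the image of $S$ when $A$ is collapsed to $i$. The value is at most $D_{|S|}$, and composition is associative and monotone. So $P$ is an operad of posets, with $P(0)$ and $P(1)$ points.

\subsection{Contractible cells in $\F$}
We use the standard contraction of the surjection complex \cite{MS,BF}. Fix an order $\sigma$. For a letter $a$, let $h_au$ consist of the letters $\leq a$ in increasing order, followed by $u$ with the letters $<a$ erased. Put
\[
c_\sigma(u)=\max_a\dim h_au .
\]
This number does not increase on passing to subwords on the same letters. It satisfies
\begin{equation}\label{cost}
\dim u\leq c_\sigma(u)\leq\dim u+1,\qquad c_\sigma(h_au)\leq c_\sigma(u).
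\end{equation}
For the first inequality take $a$ minimal. The second holds since only the letter $a$ can gain an occurrence in $h_au$, and the third since $h_bh_a=h_{\max(a,b)}$.

If $A$ is a nonempty interval for $\sigma$, then with the induced orders
\begin{equation}\label{costcomp}
c_\sigma(u)\leq c_\sigma(u/A)+c_\sigma(u|_A).
\end{equation}
Indeed, $(h_au)/A$ is a subword of $h_{\bar a}(u/A)$, where $\bar a$ is the image of $a$. Also, for any $S\neq\emptyset$,
\begin{equation}\label{restr}
(h_au)|_S\text{ is a subword of }h_b(u|_S),
\end{equation}
where $b$ is the least element of $S$ with $b\geq a$, or $\max S$ if there is none. So \eqref{costcomp} follows from \eqref{dimineq}.

For $\alpha=(\delta,\sigma)\in P(I)$, let $\F_\alpha\subset\F(I)$ consist of the elements whose word $u$ satisfies $c_\sigma(u|_S)\leq\delta(S)$ for all $S\neq\emptyset$.

\begin{lem}\label{cells}
The spaces $\F_\alpha$ are contractible. They satisfy $\F_\alpha\subset\F_\beta$ for $\alpha\leq\beta$, and $\F_\alpha\circ_i\F_\beta\subset\F_{\alpha\circ_i\beta}$. For $\alpha\in P(n)$ with $n\geq2$, the elements of $\F_\alpha$ lie in $\F^{(k)}$ and have genus at most $G_n$.
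\end{lem}

\begin{proof}
By \eqref{cost}, changing the order raises $c_\sigma$ by at most one. This gives the first inclusion. The second follows from \eqref{compword} and \eqref{costcomp}, applied to each restriction $u|_S$. If $S$ contains no letter of the inserted element, then $u|_S$ is just a restriction of the outer word. Next, $\dim u|_S\leq D_{|S|}$ on $\F_\alpha$. For $|S|=2$ this bounds the complexity by $k$, and for $|S|=n$ it bounds the genus by Lemma \ref{genus}.

The set of words occurring in $\F_\alpha$ contains the word $\sigma$. It is closed under subwords on the same letters, and under each $h_a$ by \eqref{restr} and \eqref{cost}. First retract $\F_\alpha$ into $X(n)$. Then treat the colors in increasing order. When the colors $<a$ occupy consecutive initial intervals, insert behind them an interval of color $a$ and length $t/n$, and scale the other intervals of color $a$ by $1-t$, for $0\leq t\leq1$. The words met on the way are subwords of $h_au$. This contracts $\F_\alpha$ to the vertex $\sigma$.
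\end{proof}

\subsection{Exit simplices}
A point of $\FM(I)$ determines a linear order on $I$: put $a<b$ if the first nonzero coordinate of the direction from $a$ to $b$ is positive. This is the lexicographic order on configurations, and composites carry the block order. The sets on which the order is constant form a finite semi-algebraic partition of $\FM(I)$.

Let $\Delta^j\subset\Delta^d$ be spanned by the vertices $0,\dots,j$. A continuous semi-algebraic map $q\colon\Delta^d\to\FM(I)$ is an \emph{exit simplex} if, for each $j$, the order has a constant value $\sigma_j$ on $\Delta^j\setminus\Delta^{j-1}$. These simplices form a simplicial suboperad $Q$ of the singular complex of $\FM$.

\begin{lem}\label{changes}
For an exit simplex $q$ and $S\subset I$, the number $\delta_q(S)$ of indices $j$ with $\sigma_{j-1}|_S\neq\sigma_j|_S$ is at most $D_{|S|}$.
\end{lem}

\begin{proof}
Let $A_j\subset\FM(S)$ be the image of $\Delta^j\setminus\Delta^{j-1}$ after forgetting the points outside $S$. These sets are semi-algebraic and $A_{j-1}\subset\overline{A_j}$, so their dimensions increase weakly. If the order changes, then $A_{j-1}\subset\overline{A_j}\setminus A_j$. This set has smaller dimension than $A_j$ by \cite[Prop.~2.8.13]{BCR}.
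\end{proof}

\begin{lem}\label{exit}
The evaluation $|Q(n)|\to\FM(n)$ is a weak equivalence.
\end{lem}

\begin{proof}
Choose a semi-algebraic triangulation of $\FM(n)$ with constant order on each open simplex \cite[Thm.~9.2.1]{BCR}. Let $U_\tau$ be the open star of a simplex $\tau$ with barycenter $b$, and let $Q(U_\tau)$ consist of the exit simplices in $U_\tau$. For $x\in U_\tau$, the half-open segment $(b,x]$ stays in the open simplex of $x$. So the cone with initial vertex $b$ on a simplex of $Q(U_\tau)$ is again such a simplex, and $Q(U_\tau)$ is contractible. The nonempty intersections of open stars are open stars. Hence $Q'=\bigcup_\tau Q(U_\tau)$ maps to $\FM(n)$ by a weak equivalence.

It remains to apply the usual argument of small simplices to $Q'\subset Q(n)$. An affine map $\Delta^e\to\Delta^d$ pulls exit simplices back to exit simplices if the index of the last nonzero coordinate increases weakly along the images of the vertices. This holds for the simplices $(b_{F_0},\dots,b_{F_e})$ of the barycentric subdivision, where $F_0\subset\dots\subset F_e$ are faces. It also holds for the simplices
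\[
(b_{F_0},\dots,b_{F_j},\max F_j,\dots,\max F_e)
\]
of the homotopy to the last vertex map. Both constructions preserve $Q'$. Represent a relative homotopy class of $(Q(n),Q')$ by a simplicial map from a triangulated disc. Repeated subdivision moves it into $Q'$, so it is trivial.
\end{proof}

\subsection{A realization with $0$--term}

\begin{thm}\label{upper}
There is an $E_k$ operad $\E$ with $\E(0)$ a point, and a weak equivalence of operads $\phi\colon\E\to\F^{(k)}$ with $g_\phi(n)\leq G_n$ for all $n\geq2$.
\end{thm}

\begin{proof}
By Lemma \ref{changes}, an exit simplex $q$ of dimension $d$ defines an element $\alpha_q=(\delta_q,\sigma_d)$ of $P(n)$. It is unchanged by degeneracies and does not increase on passing to faces. A block order changes on $S$ only if one of its two constituents does, so $\alpha_{q\circ_iq'}\leq\alpha_q\circ_i\alpha_{q'}$. Thus the $Q_\alpha=\{q:\alpha_q\leq\alpha\}$ are simplicial subsets with $Q_\alpha\circ_iQ_\beta\subset Q_{\alpha\circ_i\beta}$. Put
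\[
\E(n)=\operatorname*{hocolim}_{\alpha\in P(n)}|Q_\alpha|\times\F_\alpha
=\Big|\,[p]\mapsto\coprod_{\alpha_0\leq\dots\leq\alpha_p}|Q_{\alpha_0}|\times\F_{\alpha_0}\Big| .
\]
Geometric realization preserves products. So by Lemma \ref{cells}, $\E$ is an operad with $\E(0)$ a point, and the projections to $|Q|$ and to $\F^{(k)}$ are operad maps. The second one, $\phi$, satisfies the genus bound.

Since the $\F_\alpha$ are contractible, $\E(n)\simeq\operatorname{hocolim}_\alpha|Q_\alpha|$. In each simplicial degree of $Q(n)$, the fiber of $\operatorname{hocolim}_\alpha Q_\alpha\to Q(n)$ over $q$ is the nerve of a poset with least element $\alpha_q$. Hence $\E\to|Q|$ is a weak equivalence, and $\E$ is an $E_k$ operad by Lemma \ref{exit}. Finally, every derived self-map of the little $k$--cubes operad is an equivalence \cite[Thm.~B]{HKK}. So $\phi$ is a weak equivalence.
\end{proof}

\subsection{A suboperad}
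Without the $0$--term, the gaps leave enough room for an embedding.

\begin{thm}\label{sub}
The operad $\{\F^{(k)}(n),n>0\}$ has a suboperad $\calO$ whose inclusion is a weak equivalence and whose elements of arity $n\geq2$ have genus at most $G_n$.
\end{thm}

\begin{proof}
Call the total colored length of an element its \emph{mass}. The mass of a composite is at least the product of the masses. Put $\epsilon_n=4^{2-n}$, $\calO(1)=\{\mathrm{id}\}$ and $\calO(2)=X^{(k)}(2)$.

Let $n\geq3$, and let $Z$ be the $(D_n-1)$--skeleton of $X^{(k)}(n)$. The finite free $\Sn$--complexes $X^{(k)}(n)$ and $\FM(n)$ are equivariantly equivalent. Choose cellular equivariant homotopy inverses $a\colon X^{(k)}(n)\to\FM(n)$ and $b$, and let $Y\supset Z$ be the mapping cylinder of $a|_Z$. A cellular equivariant homotopy from the identity to $ba$, together with $b$, defines an equivalence $\psi\colon Y\to X^{(k)}(n)$. It is the inclusion on $Z$, and its image lies in the $D_n$--skeleton.

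Embed $Y/\Sn$ in an open simplex. Choose an invariant continuous function $\lambda\colon Y\to[\epsilon_n/2,\epsilon_n]$ which equals $\epsilon_n$ exactly on $Z$. Let $\tau(y)\in\F(1)$ have mass $\lambda(y)$, with gaps proportional to the barycentric coordinates of $y$, separated by colored intervals of equal length. The element $e(y)=\tau(y)\circ_1\psi(y)$ determines the orbit of $y$ and the point $\psi(y)$. By freeness it determines $y$, so $e$ is an equivariant embedding. Put
\[
N=\{x\in\rho^{-1}(Z):x\text{ has mass}\geq\epsilon_n\},\qquad \calO(n)=N\cup e(Y).
\]
The two closed pieces meet in $e(Z)$. The map $e\colon Z\to N$ is an equivalence and $Z\subset Y$ is a cofibration. So $e\colon Y\to\calO(n)$ is an equivalence. As $\rho e=\psi$, the inclusion $\calO(n)\subset\F^{(k)}(n)$ is one too.

The words in $\calO(n)$ have dimension at most $D_n$, which gives the genus bound. Finally, a composite of elements of arities $i,j\geq2$ with $i+j-1=n$ has dimension at most $D_i+D_j=D_n-1$ and mass at least $\epsilon_i\epsilon_j/4=\epsilon_n$. So it lies in $N$, and $\calO$ is a suboperad.
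\end{proof}

\section{Unavoidable cells and the least genus}

\subsection{Two families of words}
We define words $W_n$ for $n\geq2$. For $n\geq3$ we also define a subword $V_n$ with one entry less, and a pair of letters $S_0$. Two letters are called \emph{partners} in a word if their complexity is exactly $k$.

\emph{The case $k\geq4$.} Let $Z$ be the word that sweeps back and forth through $1,\dots,n$, making $k-4$ sweeps in all and ending in $1$. Thus $Z=1$ for $k=4$, and $Z=n\cdots2\,1$ for $k=5$. With $T_j=j\,(j+1)\,j$, put
\[
W_n=Z\cdot\big(2\,1\,3\,1\cdots n\,1\big)\cdot\big(n\,T_{n-1}\cdots T_2\,1\big).
\]
We call the three factors the zigzag, the fan and the descent. Let $V_n$ be obtained by erasing the $1$ between $n-1$ and $n$ in the fan, and let $S_0=\{n-1,n\}$. In both words the partners are the pairs $\{1,j\}$ and $\{j,j+1\}$. All other pairs have complexity $k-2$.

\emph{The case $k=3$.} Let $C_j=j\,(j-2)\,j\,(j-2)$ for $3\leq j\leq n$. Let $C_{n+2}$, $C_{n+1}$, $C_2$, $C_1$ be the single letters $n$, $n-1$, $2$, $1$. Put
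\[
W_n=C_{n+2}C_{n+1}\cdots C_1,\qquad V_n=C_{n+1}\cdots C_1,\qquad S_0=\{n-2,n\}.
\]
The letter $j$ occurs only in $C_{j+2}$ and $C_j$. The partners are the pairs with difference $1$ or $2$, except that $\{n-1,n\}$ has complexity $2$ in $V_n$. All other pairs have complexity $1$.

For example, $W_4=434242313121$ for $k=3$, and $W_4=121314143432321$ for $k=4$. In all cases $W_2$ is an alternating word with $k$ switches. Up to renaming letters,
\begin{equation}\label{Vsplit}
V_n/S_0=W_{n-1},\qquad V_n|_{S_0}=W_2.
\end{equation}

\begin{lem}\label{Wgenus}
The word $W_n$ has dimension $D_n$ and genus $G_n$.
\end{lem}

\begin{proof}
Its length is $(k+1)(n-1)$. By Lemma \ref{genus} it suffices to show that $\pi(W_n)$ has at most two cycles. Replacing a factor $aba$ by $a$ does not change $\pi$. Such replacements reduce $W_n$ to
\[
\begin{array}{ll}
1,n,n-1,\dots,1&\text{for even }k,\\
n,n-1,\dots,1,n,n-1,\dots,1&\text{for odd }k\geq5,\\
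n,n-2,\ n-1,n-3,\ \dots,\ 3,1&\text{for }k=3,\ n\geq3.
\end{array}
\]
In the first case $\pi$ fixes $1$ and permutes the other letters cyclically. In the other two cases it sends $j\mapsto j+2$ for $j\leq n-2$, as well as $n-1\mapsto2$ and $n\mapsto1$. So every cycle contains $1$ or $2$.
\end{proof}

\begin{lem}\label{rigid}
Among the words on $n$ letters of complexity at most $k$, none has $W_n$ as a proper subword, and only $W_n$ has $V_n$ as a proper subword.
\end{lem}

\begin{proof}
Let $u$ be $W_n$ or $V_n$. A \emph{slot} is a place between two neighbors or at an end. Suppose that $u$ is a proper subword of $u'$, and fix an embedding. If every additional entry of $u'$ equals a letter of $u$ next to its slot, then some switch $ab$ has been extended to $abab$. This is impossible, since neighbors in $u$ have complexity at least $k-1$. So it suffices to consider the insertion of one letter $z$ into a slot not adjacent to $z$. We show that this raises the complexity above $k$, except for the insertion that turns $V_n$ into $W_n$.

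Suppose that the slot lies before the first $z$. Then the insertion raises the complexity of $z$ with the left neighbor of that first $z$. Likewise, a slot after the last $z$ raises the complexity with the right neighbor of that last $z$. These neighbors are partners of $z$, with one exception: $k=3$, $u=V_n$ and the first occurrence of $z=n$. In that case the slot is the front one and the result is $W_n$.

Otherwise the slot is interior to the segment between two consecutive occurrences of $z$. If a letter $t$ occurs in this segment on both sides of the slot, the complexity of $\{z,t\}$ rises by two. For $k=3$, the only segments with an interior slot are the $C_{z+1}$. Here $t=z+1$ or $t=z-1$ works, and both have complexity at least $2$ with $z$.

Let $k\geq4$ and $z=1$, so that all other letters are partners of $z$. A segment in the zigzag begins and ends with $2$. In the segment $n\,T_{n-1}\cdots T_2$, every switch lies in a factor $t\,t'\,t$. The only other segment with an interior slot is $(n-1)\,n$ in $V_n$, and there the result is $W_n$.

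Let $k\geq4$ and $z\geq2$. A segment with an interior slot begins and ends with the same letter $z\pm1$, or it has one of the forms
\[
(z-1)\cdots(z-1)\,1,\qquad 1\,(z+1)\cdots(z+1).
\]
The first form leads from the zigzag to the fan and the second from the fan to the descent. Both contain a further $1$. So one of the partners $z\pm1$ and $1$ serves as $t$.
\end{proof}

\begin{lem}\label{prime}
Let $2\leq|S|<n$. Then $W_n/S$ has complexity greater than $k$, and so does $V_n/S$ unless $S=S_0$.
\end{lem}

\begin{proof}
Write $x$ for the letter replacing $S$.

Let $k\geq4$. The zigzag contributes at least $k-4$ switches to each pair in the quotient. We find six more, starting from its last entry. If $1\notin S$, choose $i<j$ in $S$, with $i\leq n-2$ unless $S=S_0$. Use the subsequence $1\,i\,1\,j\,1\,j\,1$, which occurs in $W_n$, and also in $V_n$ if $i\leq n-2$. If $1\in S$, there are $j\in S$ and $z\notin S$ with $j,z\geq2$ and $|j-z|=1$. Use the subsequence $1\,z\,1\,z\,j\,z\,1$, whose last four entries lie in the descent.

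Let $k=3$. In $W_n/S_0$ the pair $\{x,n-1\}$ has four switches. It remains to treat $V_n/S$ for $S\neq S_0$. Let $\Gamma$ be the set of letters outside $S$ which lie between $\min S$ and $\max S$.

If $\Gamma$ contains a letter other than $n-1$, let $z$ be the largest such letter. It has a partner $p>z$ in $S$, namely $z+1$, or $n$ if $z+1=n-1\in\Gamma$. The subsequence $p\,z\,p\,z$, followed by the last occurrence of $\min S$, gives $xzxzx$.

If $\Gamma=\{n-1\}$, then $n$ and $n-3$ lie in $S$, because $S\neq S_0$. For $z=n-1$ the factor $C_{n+1}C_nC_{n-1}$ gives $zxzxzx$.

If $\Gamma=\emptyset$, then $S$ is an interval. If $z=\min S-1\geq1$, the factor $C_{z+2}C_{z+1}C_z$ gives $xzxzxz$. Otherwise $z=\max S+1\leq n$, and $C_{z+1}C_z$ gives $xzxzx$.
\end{proof}

\subsection{The degree over $W_n$}

\begin{thm}\label{main}
Let $k\geq3$. For every filtered realization $\phi$ and every $n\geq2$, the image of $\rho\phi$ contains the open cell $W_n$. Consequently the minimum of $g_\phi(n)$ over all filtered realizations is
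\[
G_n=\left\lfloor \frac{k(n-1)-1}{2}\right\rfloor,
\]
and the realizations of Theorems \ref{upper} and \ref{sub} attain it for all $n$ at once.
\end{thm}

\begin{proof}
By Lemma \ref{lift} we may assume that the source is $\FM$ without $0$--term. Put $f_n=\rho\phi\colon\FM(n)\to X^{(k)}(n)$. Let $B_n\subset X^{(k)}(n)$ be the subcomplex of the words $u$ such that $u/S$ has complexity at most $k$ for some $S$ with $2\leq|S|<n$. By \eqref{compword}, $f_n$ maps $\partial\FM(n)$ to $B_n$.

By Lemmas \ref{rigid} and \ref{prime}, the cellular cochain $W_n^*$ dual to $W_n$ is a cocycle of $(X^{(k)}(n),B_n)$ with coefficients in $\mathbb{Z}/2$. Let $d_n$ be its value on the image of the relative fundamental class of $\FM(n)$. This is the mod $2$ degree of $f_n$ over the open cell $W_n$. We show that $d_n=1$, which proves the first claim. The rest then follows from Lemma \ref{Wgenus}.

The map $f_2$ is an odd self-map of $S^{k-1}$, so $d_2=1$ by Borsuk's theorem.

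Let $n\geq3$. By Lemma \ref{rigid}, $W_n$ is the only cell having $V_n$ as a proper face. Exactly one entry of $W_n$ can be erased to give $V_n$. So $V_n^*$ is a cocycle on $B_n$, and its coboundary in $X^{(k)}(n)$ is $W_n^*$. Hence $d_n$ is the degree of $f_n\colon\partial\FM(n)\to B_n$ over the open cell $V_n$. By \eqref{compword} and Lemma \ref{prime}, the only boundary face whose image can meet this cell is $\FM(n/S_0)\times\FM(S_0)$.

On this face the map is $(\xi,\eta)\mapsto\rho(\phi(\xi)\circ\phi(\eta))$. Deform $\phi(\xi)$ and $\phi(\eta)$ to $f_{n-1}(\xi)$ and $f_2(\eta)$ without changing their words. The resulting homotopy stays in $B_n$. Whenever the composite has the word $V_n$, the word of $\phi(\xi)$ contains $W_{n-1}$ by \eqref{compword} and \eqref{Vsplit}. It then equals $W_{n-1}$ by Lemma \ref{rigid}, so $\xi$ is an interior point. Thus the boundary of the face never meets the open cell $V_n$, and the degree does not change.

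The homotopy ends at $\mu_{S_0,w}\circ(f_{n-1}\times f_2)$ for a fixed $w$. The homeomorphism $\mu_{S_0,w}$ identifies the open cell $V_n$ with an open subset of $W_{n-1}\times W_2$, as both have dimension $D_n-1$. Therefore $d_n=d_{n-1}d_2=1$.
\end{proof}

\section{Leaving the filtration}

Outside $\F^{(k)}$ the words $W_n$ are no longer maximal, so we detect the genus by a differential form. In this section $k\geq4$ is even. Then $D_n=2G_n+1$.

\subsection{A $2$--form}
Regard $X(n)\times\R_{>0}^n$ as the space of gapless colorings with total lengths $w_1,\dots,w_n$. Over the cell $u$, let $\ell_1,\dots,\ell_m$ be the lengths of the intervals. Each $\ell_i$ is $w_{u_i}$ times a barycentric coordinate. Put
\[
\Omega=\sum_{i<j,\ u_i\neq u_j}d\ell_i\wedge d\ell_j .
\]
This closed form is unchanged when an interval is subdivided, so it is compatible with the attaching maps. Under the gluing \eqref{mu}, two intervals of different colors either still differ after identifying $S$, or both have colors in $S$. Hence $\Omega$ pulls back to the sum of the forms of the two factors, taken at $w/S$ and at $w|_S$.

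\begin{lem}\label{rank}
For fixed $w$, the rank of $\Omega$ on the cell $u$ is at most $2g(u)$.
\end{lem}

\begin{proof}
The tangent space consists of the $\xi\in\R^m$ whose entries add up to zero for each letter. Put $A_p=\sum_{i\leq p}\xi_i$ and $B_p=\sum_{i\leq p,\,u_i=u_p}\xi_i$. For the basis vectors $e_p$ of $\R^m$ we have $\Omega(\xi,e_p)=2(A_p-B_p)$. Since $A_{\nu(p)}-B_{\nu(p)}=A_{\nu(p)-1}-B_p$, this gives
\[
\Omega(\xi,e_p-e_{\nu(p)})=2(A_p-A_{\nu(p)-1}).
\]
So for each cycle $C$ of $p\mapsto\nu(p)-1$, the tangent vector
\[
\sum_{p\in C}(e_p-e_{\nu(p)})=\sum_{p\in C}(e_p-e_{p+1})
\]
lies in the kernel. These vectors span a space of dimension $r(u)-1$. Now apply Lemma \ref{genus}.
\end{proof}

For a cellular chain $c$ of dimension $2G+1$ in $X(n)$, integration along the fiber gives a $1$--form in $w$,
\[
\theta(c)=\int_c\frac{\Omega^{G+1}}{(G+1)!}.
\]
Its coefficients are homogeneous polynomials of degree $2G+1$. Each is the integral over $c$ of a multiple of $\Omega^G$. By Lemma \ref{rank}, $\theta$ vanishes on cells of genus less than $G$.

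\begin{prop}\label{MC}
Let $H$ be a real function with $H(a)+H(b)\leq H(a+b-1)$ for $a,b\geq2$. Suppose that some realization has genus at most $H(n)$ for all $n\geq2$. Then there are symmetric $1$--forms $\theta_n$ on $\R^n$, with homogeneous polynomial coefficients of degree $D_n$, such that $\theta_2\neq0$, such that $\theta_n=0$ whenever $H(n)<G_n$, and such that
\begin{equation}\label{mceq}
d\theta_n=\sum_{2\leq|S|<n}\pm\,\theta_{n-|S|+1}(w/S)\wedge\theta_{|S|}(w|_S).
\end{equation}
The signs depend only on $n$ and $|S|$.
\end{prop}

\begin{proof}
Disregard $0$--terms. The elements of genus at most $H(n)$, together with $\F(1)$, form a suboperad. So do the gapless ones among them whose words have dimension at most $D_n$. The inclusion is $D_n$--connected, since it is equivalent to that of a skeleton. By Lemma \ref{lift}, $\FM$ maps to the smaller operad.

After applying $\rho$, the strata of codimension $j$ in $\FM(n)$ land in the $(D_n-j)$--skeleton. So the fundamental class defines a cellular $D_n$--chain $m_n$, supported in genus at most $H(n)$. As $k$ is even, $\Sn$ preserves the orientation of $\FM(n)$, and $m_n$ is invariant. On the face indexed by $S$ the map to $X(n)$ is given by $\mu_{S,w}$, with $w$ depending on the point. Deforming $w$ to a constant respects the skeleta. Hence, for any fixed $w$,
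\[
\partial m_n=\sum_S\pm(\mu_{S,w})_*(m_{n-|S|+1}\times m_{|S|}),
\]
where $(\mu_{S,w})_*$ is subdivision. By symmetry the signs depend only on $n$ and $|S|$.

Put $\theta_n=\theta(m_n)$. By Stokes' theorem, $d\theta_n$ is, up to sign, the integral of $\Omega^{G_n+1}/(G_n+1)!$ over $\partial m_n$. On a product $m_a\times m_b$ with $a+b-1=n$ we have $\Omega=\Omega'+\Omega''$. For dimensional reasons, only the term of bidegree $(G_a+1,G_b+1)$ in $\Omega'$ and $\Omega''$ contributes. This gives \eqref{mceq}.

By Borsuk's theorem, $m_2$ is an odd multiple of $\partial e$, where $e$ is the $k$--cell $1212\cdots12$. Let $s_0,t_0,\dots,s_{k/2},t_{k/2}$ be the lengths on this cell. For fixed $w$ we have $\Omega=2\sum_{j<k/2}d(s_0+\dots+s_j)\wedge dt_j$, which is nondegenerate. Thus $\int_e\Omega^{k/2}$ is a nonzero multiple of $(w_1w_2)^{k/2}$, and $\theta_2$ is a nonzero multiple of its differential.
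\end{proof}

\subsection{The equation does not terminate}

\begin{lem}\label{nij}
Let $N\geq2$. Let $\theta\neq0$ be a symmetric $1$--form on $\R^N$ whose coefficients are homogeneous polynomials of degree greater than $N-1$. Then on $\R^{2N-1}$
\[
\sum_{|S|=N}\theta(w/S)\wedge\theta(w|_S)\neq0 .
\]
\end{lem}

\begin{proof}
Let $p(w_1;w_2,\dots,w_N)$ be the coefficient of $dw_1$. It is nonzero and symmetric in the last $N-1$ variables. Let $R=\R[y_0,y_1,\dots]$ with the derivation $\partial y_i=y_{i+1}$, and write $y=y_0$ and $f'=\partial f$. For $f_i\in R$, define $p[f_1;f_2,\dots,f_N]$ by replacing each monomial $\prod w_i^{r_i}$ with $\prod\partial^{r_i}f_i$. Under this rule a sum of variables corresponds to the derivative of a product. For $h\in R$ define differential operators by
\[
Lv=\frac{p[v;y,\dots,y]}{(N-1)!},\qquad L_hv=\frac{p[v;h,y,\dots,y]}{(N-2)!}.
\]
Then $L\neq0$. Let $r$ be its order and $A$ its leading coefficient, which is homogeneous of degree $N-1$ in the $y_i$. Each $L_h$ has order at most $r$, and $L_y=(N-1)L$.

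Suppose that the sum vanishes. Take its coefficient of $dw_1\wedge dw_2$, evaluate it on $u,v,y,\dots,y$, and divide by $(2N-3)!$. There are $\binom{2N-3}{N-2}$ sets $S$ containing both $1$ and $2$, and as many containing only a given one of them. We obtain
\begin{equation}\label{hered}
L(L_uv)+L_{Lv}u=L(L_vu)+L_{Lu}v\qquad(u,v\in R).
\end{equation}
This is the condition for a hereditary operator in the sense of \cite{F}.

Assume first that $r\geq1$. Put $Mv=L_vy$. Taking $u=y$ in \eqref{hered} gives
\[
[L,M]=(N-1)L^2-L_{Ly}.
\]
The right side has order $2r$ and leading coefficient $(N-1)A^2$. So $M\neq0$. Let $s$ be its order and $B$ its leading coefficient, which is also homogeneous of degree $N-1$. The left side has order at most $r+s-1$, with coefficient $rAB'-sBA'$ in that order. In particular $s>r$.

The rational function $\chi=B^r/A^s$ is therefore homogeneous of nonzero degree, and not constant. Let $y_q$ be the last variable on which it depends. Then $\chi'$ is a polynomial of degree one in $y_{q+1}$ over the field generated by the other variables. So $rAB'-sBA'=AB\chi'/\chi$ is nonzero. It follows that $s=r+1$ and $\chi'/\chi=(N-1)A/B$. Hence
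\[
A\,(\chi')^r=(N-1)^r\chi^{r-1}.
\]
The left side has degree at least $r$ in $y_{q+1}$ and the right side has degree zero. This is a contradiction.

So $r=0$, and $L$ is multiplication by $A$. Put $K=\sum_i(\partial A/\partial y_i)\,\partial^i$, so that $L_uv=(Ku)v$. Now \eqref{hered} says $u\,[K,A]v=v\,[K,A]u$. Taking $u=1$ shows that $[K,A]$ is a multiplication operator. Let $y_q$ be the last variable in $A$. If $q\geq2$, the coefficient $q\,(\partial A/\partial y_q)A'$ of $\partial^{q-1}$ in $[K,A]$ is nonzero, which is impossible. Hence $A\in\R[y_0,y_1]$. Then $p$ has degree at most $N-1$, contrary to the hypothesis.
\end{proof}

\begin{thm}\label{even}
Let $k\geq4$ be even, and let $\phi$ be any realization, filtered or not.
\begin{enumerate}
\item We have $\sup_{n\geq2} g_\phi(n)/(n-1)\geq k/2$. Equality holds for the realizations of Theorems \ref{upper} and \ref{sub}.
\item If $g_\phi(n)\leq G_n$ for all $n\geq2$, then for every $N\geq2$ equality holds for some $n$ with $N<n\leq2N-1$.
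\item If $\phi$ has a $0$--term and $g_\phi(2)\leq G_2$, then $g_\phi(n)\geq G_n$ for all $n\geq2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $H$ and $\theta_n$ be as in Proposition \ref{MC}. Suppose that $\theta_N\neq0$ and that $\theta_n=0$ for $N<n\leq2N-1$. Then only the terms with $|S|=N$ remain in \eqref{mceq} for $n=2N-1$. Since $D_N>N-1$, this contradicts Lemma \ref{nij}. As $\theta_2\neq0$, every range $N<n\leq2N-1$ with $N\geq2$ therefore contains an $n$ with $\theta_n\neq0$. For this $n$ we have $H(n)\geq G_n$.

For (1), take $H(n)=s(n-1)$, where $s$ is the supremum, if it is finite. Then $s(n-1)\geq k(n-1)/2-1$ for infinitely many $n$, so $s\geq k/2$.

For (2), take $H(n)=\max(g_\phi(n),G_n-1)$. This is allowed because $G_a+G_b=G_{a+b-1}-1$.

For (3), composing with the $0$--term shows that each restriction of an element in the image to two letters has genus at most $k/2-1$. A word on two letters with $s$ switches has genus $\lfloor(s-1)/2\rfloor$, so $s\leq k$. Thus $\phi$ is filtered, and Theorem \ref{main} applies.
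\end{proof}

\section{Outlook}

Theorem \ref{main} determines the least genus inside $\F^{(k)}$ for all $k\geq3$ and all arities. For $k\leq2$ the genus is zero. We leave three questions open.

First, for odd $k\geq3$ and unfiltered realizations, we only know that the best possible value of $\sup_n g_\phi(n)/(n-1)$ lies between $(k-1)/2$ and $k/2$. The lower bound is the Borsuk--Ulam theorem in arity two. Second, we do not know whether equality in Theorem \ref{even}(2) must hold for every $n$ when there is no $0$--term. Third, Theorem \ref{upper} keeps the $0$--term and Theorem \ref{sub} gives an embedding. We do not know whether one realization of genus $G_n$ can do both.

\end{document}
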